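# $\mathcal{PT}$-symmetry restoration in a Hamiltonian system of nonlinear oscillators with gain and loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a Hamiltonian pair of cubic oscillators with balanced gain and loss has unbounded solutions. No amplitude approximation is made, and the gain-loss rate is arbitrary. The answer depends on the arithmetic of $\rho$, the ratio of the two mode frequencies at large amplitudes. For Diophantine $\rho$, hence for almost every ratio of the cubic coefficients, all solutions are bounded at all values of the gain-loss and coupling coefficients. For rational $\rho$, blow-up occurs either in a parabolic tongue of the parameter plane or throughout that plane. For the oscillators of Barashenkov and Gianfreda, where $\rho=1$, we prove the softening of the symmetry-breaking transition that their dimer predicts.

## I. Introduction

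Parity-time ($\mathcal{PT}$) symmetry [1] describes structures in which one part is amplified as fast as its mirror image is damped. Examples include optical couplers, microcavities and electronic circuits [2]. A linear structure of this kind tolerates only a limited gain-loss rate. Beyond a threshold the symmetry breaks, and generic disturbances grow exponentially.

The basic mechanical model is
$$
\ddot x+2\eta\dot x+x+2\kappa y=0,\qquad \ddot y-2\eta\dot y+y+2\kappa x=0, \tag{1}
$$
where $\eta>0$ is the gain-loss rate and $\kappa$ is the coupling. This system is Hamiltonian [3]. Barashenkov and Gianfreda [4] found a cubic extension that remains Hamiltonian. For small $\eta$, $\kappa$ and small amplitudes, they reduced it to a solvable Schrödinger dimer. The dimer has bounded states for any value of $\eta/\kappa$, an effect they called the softening of the transition.

Barashenkov, Pelinovsky and Dubard [5] went further and identified integrable dimers in which *all* trajectories are bounded. They termed this $\mathcal{PT}$-symmetry restoration. Confinement has since been established for waveguide arrays with nonlinear gain and loss [6]. These results concern equations of Schrödinger type, which approximate oscillators only at small parameters and over a finite time. For the oscillators themselves, the work we know of deals with particular periodic orbits and numerical simulations [7].

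Can a conservative cubic nonlinearity confine every solution of the oscillator equations, for all time and for any $\eta$? If so, does the dimer correctly predict which nonlinearities do this?

We answer the first question affirmatively. In a two-parameter family containing the system of [4], almost every nonlinearity restores the symmetry. The answer to the second question is negative. The dimer predicts restoration whenever the two cubic coefficients differ, but the oscillators blow up for a dense set of their ratios.

Section II introduces the system and states the results, and section III gives the prediction of the dimer. In section IV we reduce the oscillators at large amplitudes. Irrational frequency ratios are treated in section V and rational ones in section VI. Section VII concerns the softening of the transition, and section VIII concludes. Two technical steps are placed in appendices.

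## II. Hamiltonian pair of oscillators with gain and loss

We study the equations
$$
\begin{aligned}
\ddot x+2\eta\dot x+x+2\kappa y+\tfrac{\alpha}{2}(x+y)^3+\tfrac{\beta}{2}(x-y)^3&=0,\\
\ddot y-2\eta\dot y+y+2\kappa x+\tfrac{\alpha}{2}(x+y)^3-\tfrac{\beta}{2}(x-y)^3&=0,
\end{aligned} \tag{2}
$$
with $\alpha,\beta,\eta>0$ and real $\kappa$. They are invariant under $x\leftrightarrow y$, $t\to-t$. The system of [4] is the case $\alpha=\beta=1$. Define
$$
\rho=(\alpha/\beta)^{1/4}.
$$
Rescaling $x$ and $y$, we set $\beta=1$ and $\alpha=\rho^4$. The modes $u=x+y$ and $v=x-y$ then obey
$$
\ddot u+2\eta\dot v+au+\rho^4u^3=0,\qquad \ddot v+2\eta\dot u+bv+v^3=0, \tag{3}
$$
where $a=1+2\kappa$ and $b=1-2\kappa$.

With $p=\dot u+2\eta v$ and $w=\dot v$, equations (3) become $\dot u=H_p$, $\dot p=-H_u$, $\dot v=-H_w$, $\dot w=H_v$, where
$$
H=\frac{p^2}{2}+\frac{\rho^4u^4}{4}-\frac{w^2}{2}-\frac{v^4}{4}-2\eta pv+\frac a2u^2-\frac{b-4\eta^2}{2}v^2. \tag{4}
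$$
The levels of $H$ are not compact, so its conservation does not confine the motion. We measure the size of a solution by
$$
E=\tfrac12(p^2+w^2)+\tfrac14(\rho^4u^4+v^4).
$$
Since $|\dot E|\le \mathrm{const}\,(1+E)$, solutions exist for all $t$. A solution is *bounded* if $\sup_{t\in\mathbb R}E<\infty$.

A number $\rho$ is Diophantine if $|\rho-l/m|\ge c\,m^{-\tau}$ for some $c,\tau>0$ and all integers $l$ and $m\geq1$. Almost all real numbers, and all algebraic irrationals, have this property. Below, $M$ and $N$ are coprime positive integers, and
$$
\kappa_0=\frac{\rho^2-1}{2(\rho^2+1)}.
$$
We prove the following statements.

**(A)** If $\rho$ is Diophantine, all solutions of (2) are bounded, for every $\eta$ and $\kappa$.

**(B)** If $\rho$ is any irrational number, all solutions are bounded, except possibly when $(\eta,\kappa)$ lies on one parabola $\kappa=\kappa_0+s\eta^2$. The number $s$ depends only on $\rho$.

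**(C)** If $\rho=M/N$ with $M$ and $N$ odd, then for every $\eta$ and $\kappa$ each level of $H$ contains an open set of solutions with $E^{1/4}=e^{\lambda t+o(t)}$ as $t\to\infty$. Here
$$
\lambda=8\eta\nu^4MN\sum_{j=1,3,5,\dots}\frac{j^2}{\cosh(\pi jM/2)\cosh(\pi jN/2)},\qquad \nu=\frac{\pi}{2K}, \tag{5}
$$
and $K$ is the complete elliptic integral of the first kind with modulus $1/\sqrt2$. For $\rho=1$ this gives $\lambda=2\eta/3$.

**(D)** If $\rho=M/N$ with $M+N$ odd, there are numbers $s_-<s_+$, depending only on $\rho$, that define a tongue
$$
\kappa_0+s_-\eta^2<\kappa<\kappa_0+s_+\eta^2. \tag{6}
$$
Inside the tongue, each level of $H$ contains a set of unbounded solutions of positive measure. Outside its closure, all solutions are bounded.

**(E)** For every $\rho>0$ there is a constant $\Lambda(\rho)$ such that a solution is bounded if, at some instant,
$$
|H|\ge\Lambda\,\sigma\,(\sigma^4+E)^{3/4},\qquad \sigma=1+\eta+|\kappa|^{1/2}. \tag{7}
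$$
In case (C) the exponent $3/4$ cannot be lowered.

## III. Prediction of the $\mathcal{PT}$-symmetric dimer

This section serves for comparison and is not used in the proofs. Let $\eta$ and $\kappa>0$ be small, with $\gamma=\eta/\kappa$ fixed. Write $(u,v)\approx(2\kappa/3)^{1/2}(U,V)e^{it}+\text{c.c.}$, where $U$ and $V$ depend on $\kappa t$. The multiple-scale procedure of [4] gives
$$
iU'+U+\rho^4|U|^2U=-i\gamma V,\qquad iV'-V+|V|^2V=-i\gamma U. \tag{8}
$$
For $\rho=1$, the variables $(U\pm V)/2$ satisfy the dimer of [4].

Equations (8) conserve $|U|^2-|V|^2$ and
$$
|U|^2+|V|^2+\tfrac12(\rho^4|U|^4-|V|^4)+i\gamma(U^*V-UV^*).
$$
When the first integral is fixed, the second equals $\frac12(\rho^4-1)|V|^4+O(1+|V|^2)$. All trajectories of (8) are therefore bounded if $\rho\neq1$. This is a special case of the restoration found in [5].

The oscillators have no phase invariance to supply the integral $|U|^2-|V|^2$, so they require a different argument.

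## IV. Reduction at large amplitudes

### A. Reduced Hamiltonian

Let $C(\theta)=\mathrm{cn}(\theta/\nu,1/\sqrt2)$. This even, $2\pi$-periodic function satisfies
$$
\nu^2C''+C^3=0,\qquad 2\nu^2C'^2+C^4=1,
$$
whence $\nu^2\langle C'^2\rangle=\frac13$. Angular brackets denote the mean over all angles. The Fourier series of $C$ is [8]
$$
C(\theta)=\sum_{m\ \mathrm{odd}}c_me^{im\theta},\qquad c_m=\frac{\sqrt2\,\nu}{\cosh(\pi m/2)}>0. \tag{9}
$$
Its poles are simple and lie at $i\pi/2+\pi(\mathbb Z+i\mathbb Z)$. Also, $C(\theta+\pi)=C(\theta+i\pi)=-C(\theta)$.

Introduce $r,R\geq 0$ and angles $\theta,\varphi$ by
$$
u=\frac r\rho C(\theta),\quad p=\nu r^2C'(\theta),\qquad v=RC(\varphi),\quad w=\nu R^2C'(\varphi).
$$
Then $E=(r^4+R^4)/4$. With $I=r^3$ and $L=\rho R^3$, the symplectic form is
$$
dp\wedge du-dw\wedge dv=\frac{dI\wedge d\theta-dL\wedge d\varphi}{3\rho\nu}.
$$

On a level $H=h$, put $\epsilon=1/r$, $z=R/r$, $\mu=h\epsilon^4$ and $g=C'(\theta)C(\varphi)$. Equation (4) becomes
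$$
z^4=1-8\eta\nu\epsilon gz+2\epsilon^2\Big(\frac{a}{\rho^2}C^2(\theta)-(b-4\eta^2)z^2C^2(\varphi)\Big)-4\mu. \tag{10}
$$
For small $\epsilon$ and $\mu$, the four roots are close to the fourth roots of unity, so exactly one is nonnegative. This root is holomorphic in small complex $\epsilon,\mu$ and in the strip $|\mathrm{Im}\,\theta|,|\mathrm{Im}\,\varphi|\le1$. Expanding it gives
$$
z^3=1-6\eta\nu\epsilon g+\tfrac32\epsilon^2(Q+4\eta^2\nu^2g^2)-3\mu+O(|\epsilon|^3+|\epsilon\mu|+|\mu|^2), \tag{11}
$$
where $Q=a\rho^{-2}C^2(\theta)-(b-4\eta^2)C^2(\varphi)$. The estimate is uniform for bounded $\eta,a,b$.

In this region
$$
\dot\varphi=\nu I^{1/3}\big(1+O(|\epsilon|+|\mu|)\big)>0, \tag{12}
$$
so $\varphi$ can replace time. Solving $H=h$ for $L$ gives $L=\mathcal K(I,\theta,\varphi)=\rho Iz^3$. Implicit differentiation shows that
$$
\frac{d\theta}{d\varphi}=\mathcal K_I,\qquad \frac{dI}{d\varphi}=-\mathcal K_\theta .
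$$
For fixed $h$ and large $|I|$,
$$
\mathcal K=\rho I+I^{2/3}k_1+I^{1/3}k_2+O(1), \tag{13}
$$
$$
k_1=-6\rho\eta\nu g,\qquad k_2=\tfrac{3\rho}{2}(Q+4\eta^2\nu^2g^2).
$$
Thus $\rho$ is the limiting ratio of the mode frequencies. All such estimates hold for complex $I$ in a sector around the positive axis, and for angles in a complex strip. They can therefore be differentiated by Cauchy's inequalities.

### B. Barriers

Suppose that the map advancing $\varphi$ by a multiple of $2\pi$ has an invariant curve encircling the $(I,\theta)$ cylinder. The solutions through this curve form a tube, periodic in $\varphi$, that no other solution can cross. We call this tube a *barrier*.

On the level $H=h$, a bound on $I$ implies a bound on $R$, by (4). A solution that lies below a barrier at one instant is therefore bounded. If every level has barriers at arbitrarily large $I$, all solutions are bounded.

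We use Moser's small twist theorem [9]. It concerns annulus maps
$$
\theta_1=\theta+\omega+\delta\,(T(J)+f_1),\qquad J_1=J+\delta f_2,
$$
with real-analytic $T,f_1,f_2$ and $T'\ne0$. The map is assumed to have the intersection property: every closed curve encircling the annulus meets its image. If $f_1$ and $f_2$ are small enough on a fixed complex neighbourhood of the annulus, there is an encircling invariant curve. The required smallness does not depend on $\delta\in(0,1]$.

Consider now a real-analytic Hamiltonian, periodic in $\theta$ and $\varphi$, of the form
$$
\omega J+\delta\,\big(J^{\pm1/3}+f(J,\theta,\varphi)\big),\qquad \delta\neq0. \tag{14}
$$
Its period map has the above form with $f_{1,2}=O(\sup|f|+|\delta|)$; the sign of $\delta$ is absorbed in $T$. The map is exact symplectic and so has the intersection property. This gives the following test.

**Twist criterion.** Fix $\omega$, the period in $\varphi$, and a complex neighbourhood of $\{1\le J\le2\}\times\mathbb R^2$. If $|\delta|$ and the supremum of $|f|$ on that neighbourhood are small enough, then (14) has a barrier in $\frac12<J<3$.

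### C. Normal form

Let $D=\rho\,\partial_\theta+\partial_\varphi$. We make the canonical transformation generated by
$$
\tilde I\theta+\tilde I^{2/3}\chi_1(\theta,\varphi)+\tilde I^{1/3}\chi_2(\theta,\varphi).
$$
Suppose that $\chi_1=O(X)$ and $\chi_2=O(X^2)$ in a strip, where $1\le X\ll|\tilde I|^{1/3}$. Appendix A shows that the transformation is close to the identity and takes (13) to
$$
\tilde{\mathcal K}=\rho\tilde I+\tilde I^{2/3}(D\chi_1+k_1)+\tilde I^{1/3}(D\chi_2+\hat k_2)+O(X^2), \tag{15}
$$
where $\hat k_2=k_2+\frac23k_1\partial_\theta\chi_1$. The coefficients in (15) are evaluated at the old angle $\theta$.

We always take $\chi_1=-D^{-1}\Pi k_1$. Here $\Pi$ projects on a set of harmonics $e^{i(m\theta+l\varphi)}$ with $\rho m+l\neq0$, and $D^{-1}$ divides each harmonic by $i(\rho m+l)$. Then
$$
\hat k_2=\tfrac{3\rho}{2}\Big\{Q+4\eta^2\nu^2\big(g^2-4\rho\,g\,\partial_\theta D^{-1}\Pi g\big)\Big\}.
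$$
We will average $\hat k_2$ either over the torus or along closed lines $\theta-\rho\varphi=\text{const}$. In both cases $C^2(\theta)$ and $C^2(\varphi)$ average to $\langle C^2\rangle$. Since $a\rho^{-2}-b=2(1+\rho^{-2})(\kappa-\kappa_0)$, the average of $\hat k_2$ is
$$
3(\rho+\rho^{-1})\langle C^2\rangle\,(\kappa-\kappa_0-s\eta^2),\qquad
s=-\frac{2\rho^2}{1+\rho^2}\Big(1+\frac{\nu^2\Phi}{\langle C^2\rangle}\Big). \tag{16}
$$
Here $\Phi$ is the corresponding average of $g^2-4\rho\,g\,\partial_\theta D^{-1}\Pi g$. It does not depend on $\eta$, $\kappa$ or $h$.

## V. Irrational frequency ratios

### A. Diophantine ratios

The coefficient (16) can vanish, so a result for all $\eta$ and $\kappa$ requires a theorem without a twist condition. We use Herman's last geometric theorem, as proved by Fayad and Krikorian [10].

*Let $F$ be a $C^\infty$ diffeomorphism of the cylinder, isotopic to the identity, with the intersection property. Let $\Gamma_0$ be a smooth encircling invariant curve with Diophantine rotation number. Then every neighbourhood of $\Gamma_0$ contains other smooth encircling invariant curves.*

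We apply this theorem to the circle at infinite amplitude. Fix $h$ and write $\mathcal K=I(\rho+f)$. The function $f(\epsilon,\theta,\varphi)=\rho(z^3-1)$, with $\mu=h\epsilon^4$, is analytic for small $\epsilon$ of either sign and vanishes at $\epsilon=0$. Equation (10) shows that
$$
f(-\epsilon,\theta+\pi,\varphi)=f(\epsilon,\theta,\varphi). \tag{17}
$$
Multiply $f$ by a smooth even cutoff in $\epsilon$, equal to 1 near $\epsilon=0$. In terms of $\epsilon=I^{-1/3}$, the Hamilton equations are
$$
\frac{d\theta}{d\varphi}=\rho+f-\frac\epsilon3f_\epsilon,\qquad \frac{d\epsilon}{d\varphi}=\frac\epsilon3f_\theta. \tag{18}
$$
They are now smooth on the whole cylinder $\epsilon\in\mathbb R$. Their period map $F$ rotates the circle $\Gamma_0=\{\epsilon=0\}$ by $2\pi\rho$. On each side of $\Gamma_0$ it preserves the area $dI\wedge d\theta$, where $I=\epsilon^{-3}$.

This area is infinite near $\Gamma_0$, so the intersection property needs checking. Suppose that an encircling Jordan curve $\Gamma$ is disjoint from $F(\Gamma)$. Let $\Delta$ be either of the two closed regions bounded by $\Gamma$. One of the maps $F^{\pm1}$ sends $\Delta$ into its interior. There are two cases.

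- If $\Gamma$ misses $\Gamma_0$, take the region $\Delta$ that does not contain $\Gamma_0$. Its area is finite, because $I\to0$ as $|\epsilon|\to\infty$. This contradicts the preservation of area.
- If $\Gamma$ meets $\Gamma_0$, then $\Delta\cap\Gamma_0$ is a nonempty closed set mapped into itself by an irrational rotation. Hence $\Gamma_0\subset\Delta$. Applying the map once more puts $\Gamma_0$ in the interior of $\Delta$, which contradicts $\Gamma\cap\Gamma_0\neq\emptyset$.

The theorem therefore gives invariant curves arbitrarily close to $\Gamma_0$. They do not meet $\Gamma_0$, since every orbit on $\Gamma_0$ is dense in it. By the symmetry (17), we may take them in $\epsilon>0$.

As $d\epsilon/d\varphi=O(\epsilon)$, the tubes through sufficiently close curves stay where the cutoff equals 1. They are barriers of the original system at arbitrarily large $I$. This proves (A).

### B. Arbitrary irrational ratios

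For a general irrational $\rho$, the series for $D^{-1}k_1$ may diverge. We truncate it, and match the amplitude to the order of truncation.

Let $n$ run through the denominators of the continued-fraction convergents of $\rho$. By their best-approximation property,
$$
|\rho m+l|\ge\frac1{2n}\qquad\text{for } |m|<n,\quad (m,l)\neq(0,0).
$$
Let $\Pi$ project on these harmonics. Put $\chi_2=-D^{-1}\Pi\hat k_2$ and $T_n=\langle\hat k_2\rangle$.

The Fourier coefficients of a function analytic in a strip decay exponentially. Narrowing the strip by fixed amounts, we obtain in turn
$$
\chi_1=O(n),\qquad \hat k_2=O(n),\qquad \chi_2=O(n^2).
$$
The discarded harmonics $|m|\geq n$ of $k_1$ and $\hat k_2$ have sums that are exponentially small in $n$. Also, $\langle k_1\rangle=0$.

Set $\tilde I=n^9J$, with $J$ in a complex neighbourhood of $[1,2]$. Equation (15) applies with $X=n$, and the Hamiltonian for $(J,\tilde\theta)$ is
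$$
n^{-9}\tilde{\mathcal K}=\rho J+n^{-6}T_nJ^{1/3}+O(n^{-7}).
$$
Suppose that $T_n$ does not tend to zero. Along a subsequence on which $|T_n|$ is bounded below, this Hamiltonian has the form (14) with
$$
\delta=n^{-6}T_n=O(n^{-5}),\qquad f=O(1/n).
$$
The twist criterion gives barriers at $I$ of order $n^9$, on every level. Hence all solutions are bounded.

By (16), $T_n$ is a fixed multiple of $\kappa-\kappa_0-s_n\eta^2$, where $s_n$ depends only on $\rho$ and $n$. Thus $T_n\to0$ only if $s_n$ has a limit $s$ and $\kappa=\kappa_0+s\eta^2$. This proves (B).

## VI. Resonant regimes

Let $\rho=M/N$ and $\psi=\theta-\rho\varphi$. Square brackets will denote the average over $0\le\varphi\le2\pi N$ at fixed $\psi$. This average retains the resonant harmonics $(m,l)=j(N,-M)$.

We let $\Pi$ project on all other harmonics. Their divisors are at least $1/N$ in modulus, so (15) holds with $X=1$ for all large $\tilde I$. After the transformation, $\psi$ stands for $\tilde\theta-\rho\varphi$. Using it as the angle removes the term $\rho\tilde I$ from the Hamiltonian.

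### A. Exponential blow-up

If $M$ and $N$ are odd, equation (9) gives
$$
G_1(\psi):=[k_1]=12\eta\nu M\sum_{j=1,3,\dots}j\,c_{jM}c_{jN}\sin(jN\psi).
$$
At $\psi_0=\pi/N$ we have $G_1(\psi_0)=0$ and
$$
-\nu G_1'(\psi_0)=12\eta\nu^2MN\sum_{j=1,3,\dots}j^2c_{jM}c_{jN}=3\lambda>0,
$$
with $\lambda$ as in (5). For $M=N=1$ the sum equals $\langle C'^2\rangle/2=1/(6\nu^2)$, which gives $\lambda=2\eta/3$.

We keep track of $h$, for use in section VII. By (11), for large $|I|\geq1+|h|$,
$$
\mathcal K=\rho I+I^{2/3}k_1+O(|I|^{1/3}+|h||I|^{-1/3}).
$$
The transformation with $\chi_2=0$ turns this into $\tilde I^{2/3}G_1(\psi)$ plus a remainder of the same order. Returning to $t$ by (12), we find
$$
\frac{d\ln\tilde I}{dt}=-\nu G_1'(\psi)+O(e),\qquad \frac{d\psi}{dt}=\frac23\nu G_1(\psi)+O(e), \tag{19}
$$
where $e=\tilde I^{-1/3}+|h|/\tilde I$.

Choose $d>0$ so that $G_1'<0$ for $|\psi-\psi_0|\le d$. For a large constant $\Lambda_1$, independent of $h$, consider the region
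$$
|\psi-\psi_0|\le d,\qquad \tilde I\ge\Lambda_1(1+|h|). \tag{20}
$$
By (19), the flow points inward on the boundary of this region, and $d\ln\tilde I/dt$ has a positive lower bound inside it. Every solution in (20) therefore stays there, and $e\to0$.

The second equation in (19) then gives $\psi\to\psi_0$, and the first gives $t^{-1}\ln\tilde I\to3\lambda$. Since $E\sim\tilde I^{4/3}/2$, this proves (C).

### B. Instability tongues

If $M+N$ is odd, then $jM$ and $jN$ cannot both be odd, so $[k_1]=0$. With $\chi_2=-D^{-1}\Pi\hat k_2$, the Hamiltonian for $(\tilde I,\psi)$ becomes
$$
\tilde I^{1/3}G(\psi)+O(1),\qquad G=[\hat k_2]. \tag{21}
$$
The remainder has period $2\pi N$ in $\varphi$. By (16),
$$
G(\psi)=3(\rho+\rho^{-1})\langle C^2\rangle\big(\kappa-\kappa_0-s(\psi)\eta^2\big).
$$
Let $s_-=\min s(\psi)$ and $s_+=\max s(\psi)$. Appendix B shows that $s(\psi)$ is not constant, so $s_-<s_+$.

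Outside the closure of the tongue (6), $G$ has no real zeros. Define $G_0>0$ by $G_0^{-3}=\langle|G|^{-3}\rangle$, and make the analytic canonical change
$$
\hat I=\tilde I\,\frac{|G(\psi)|^3}{G_0^3},\qquad \hat\psi=G_0^3\int_0^\psi|G|^{-3}d\psi .
$$
The new angle again has period $2\pi$, and (21) becomes $\pm G_0\hat I^{1/3}+O(1)$. Setting $\hat I=n^3J$ with large $n$ gives (14), with $\omega=0$, $\delta=\pm G_0n^{-2}$ and $f=O(1/n)$. There are barriers at arbitrarily large amplitudes, so all solutions are bounded.

Inside the tongue, $G$ changes sign. Choose $\psi_-<\psi_+<\psi_-+2\pi$ with $G(\psi_-)>0>G(\psi_+)$, and consider the channel
$$
\tilde I>I_0,\qquad \psi_-<\psi<\psi_+,\qquad \varphi \bmod 2\pi N.
$$
The flow preserves the volume $d\tilde I\,d\psi\,d\varphi$, and
$$
\frac{d\psi}{d\varphi}=\frac13\tilde I^{-2/3}G(\psi)+O(\tilde I^{-1}).
$$
For large $I_0$ the flow points inward on both walls $\psi=\psi_\pm$. The incoming flux is infinite, because $\int^\infty\tilde I^{-2/3}d\tilde I$ diverges. Trajectories can leave only through the floor $\tilde I=I_0$, where the outgoing flux is finite.

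Flux is conserved along tubes of trajectories. Hence the entry points whose trajectories never leave carry infinite flux. Those that remain below any fixed value of $\tilde I$ carry zero flux: otherwise their disjoint trajectories would sweep out an infinite volume in a bounded part of the channel. The unbounded trajectories therefore fill a set of positive measure. This proves (D).

## VII. Nonlinear softening of the $\mathcal{PT}$-symmetry breaking

Statement (C) shows that the oscillators of [4] have exponentially growing solutions for every $\eta>0$, even when the linear system (1) is stable. We now show that such solutions are rare at large amplitudes. Here the twist comes from the term $-3\mu$ in (11).

First let $\eta\le1$ and $|a|,|b|\le2$, with $a$ and $b$ otherwise arbitrary. Take a small constant $\delta_1>0$, and put
$$
I=\delta_1|h|J,\qquad \epsilon_*=(\delta_1|h|)^{-1/3},\qquad \delta=-3\rho h\epsilon_*^4 .
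$$
Then $|\delta|=3\rho\epsilon_*/\delta_1$, and (11) gives
$$
\frac{\mathcal K}{\delta_1|h|}=\rho J+\delta J^{-1/3}+O(\epsilon_*+\delta^2)
=\rho J+\delta\big(J^{-1/3}+O(\delta_1+|\delta|)\big).
$$
Fix $\delta_1$ small, and then $h_0$ so large that $|\delta|$ is small for $|h|\ge h_0$. Both choices depend only on $\rho$.

By the twist criterion, each level with $|h|\ge h_0$ has a barrier above $I=\delta_1|h|/2$. Since $I\le(4E)^{3/4}<3(1+E)^{3/4}$, a solution lies below that barrier if
$$
|H|\ge\Lambda(1+E)^{3/4},\qquad \Lambda=\max(h_0,6/\delta_1).
$$

For general parameters, replace $(u,v)(t)$ by $\sigma^{-1}(u,v)(t/\sigma)$. This changes $(\eta,a,b)$ to $(\eta/\sigma,a/\sigma^2,b/\sigma^2)$, which lies in the range just treated. It also divides $H$ and $E$ by $\sigma^4$. Condition (7) follows.

In case (C), the floor of the region (20) contains points with arbitrarily large $E$ and $|H|\ge \mathrm{const}\cdot E^{3/4}$, with a positive constant. The solutions through these points blow up, so the exponent $3/4$ is optimal. This completes the proof of (E).

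Two consequences apply, in particular, to the system of [4].

1. Initial data with $v=\dot v=0$ have $H=E+O(\sigma^2E^{1/2})$. Once their amplitude $E^{1/4}$ exceeds a fixed multiple of $\sigma$, they satisfy (7), as do all nearby data. The gain-loss rate up to which bounded motion survives thus grows at least linearly with the amplitude.
2. For fixed $\eta$ and $\kappa$, data with $E\le E_0$ that violate (7) have $|r^4-R^4|=O(E_0^{3/4})$, and hence $|r^3-R^3|=O(E_0^{3/4}/r)$. In the measure $dI\,dL\,d\theta\,d\varphi$ they occupy a volume $O(E_0^{5/4})$, out of a total of order $E_0^{3/2}$. The fraction of data that blow up is therefore $O(E_0^{-1/4})$.

## VIII. Summary and conclusions

### A. Summary of results

The Hamiltonian oscillators (2) exhibit complete $\mathcal{PT}$-symmetry restoration for almost every ratio $\alpha/\beta$. For example, all solutions are bounded for all $\eta$ and $\kappa$ if $\alpha/\beta$ is rational but not the fourth power of a rational number. The simplest such case is $\alpha=2\beta$.

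The set of parameters $(\eta,\kappa)$ that admit unbounded solutions has nonempty interior if and only if $\rho$ is rational. It is the whole half-plane $\eta>0$ for ratios of odd integers, and a parabolic tongue for the remaining rationals. The dimer (8) detects only the resonance $\rho=1$. At $\alpha=81\beta$, for instance, it confines all trajectories, while the oscillators blow up for every $\eta>0$.

For the oscillators of [4], the softening of the transition holds at every gain-loss rate and for all time. The explicit criterion (7) guarantees boundedness, and its exponent is sharp.

### B. Concluding remarks

Two other lines of work are close to this one.

The first concerns "ghost" systems which, like (4), have kinetic energies of opposite signs. Deffayet, Held, Mukohyama and Vikman [11] proved that all motions are bounded in a class of integrable ghost systems. Their evidence for nonintegrable models is numerical, as is the more recent evidence in [12]. Statements (A), (B) and (D) establish global boundedness without using a second integral of motion.

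The second is Littlewood's boundedness problem for periodically forced oscillators, from which we have taken our tools. The use of invariant curves at large amplitude is due to Morris, and to Dieckerhoff and Zehnder [13]. Taking an angle as the new time is a standard device there [14]. Averaged twist conditions and escape along resonant directions were developed by Ortega, and by Alonso and Ortega [15], for asymmetric and piecewise linear oscillators. What is added here is the classification for an autonomous system with gain and loss. It rests on applying [10] at infinite amplitude, on the truncation of section V B, and on the analysis of the resonant coefficients.

Two borderline cases remain undecided: the possible exceptional parabola for non-Diophantine irrational $\rho$, and the two edges of each tongue. Also, statements (A), (B) and (D) give no explicit bound on how far a confined solution can travel.

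## Appendix A: Canonical transformation

The generating function of section IV C gives
$$
I=\tilde I+\tilde I^{2/3}\partial_\theta\chi_1+\tilde I^{1/3}\partial_\theta\chi_2,\qquad
\tilde\theta=\theta+\tfrac23\tilde I^{-1/3}\chi_1+\tfrac13\tilde I^{-2/3}\chi_2,
$$
and
$$
\tilde{\mathcal K}=\mathcal K+\tilde I^{2/3}\partial_\varphi\chi_1+\tilde I^{1/3}\partial_\varphi\chi_2 .
$$
In a narrower strip, the derivatives of $\chi_1$ and $\chi_2$ are also $O(X)$ and $O(X^2)$. When $X|\tilde I|^{-1/3}$ is small, the contraction principle solves the equation for $\tilde\theta$ uniquely for $\theta$, in a still narrower strip. The resulting transformation is real-analytic and periodic in both angles, and
$$
\theta-\tilde\theta=O(X|\tilde I|^{-1/3}),\qquad I/\tilde I-1=O(X|\tilde I|^{-1/3}).
$$
Taylor's formula gives
$$
I^{2/3}=\tilde I^{2/3}+\tfrac23\tilde I^{1/3}\partial_\theta\chi_1+O(X^2),\qquad I^{1/3}=\tilde I^{1/3}+O(X).
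$$
Substituting these in (13) yields (15).

In section VI, where $X=1$, we also replace $\theta$ by $\tilde\theta$ in the resonant term. This costs $O(|\tilde I|^{1/3})$ for $\tilde I^{2/3}G_1$ and $O(1)$ for $\tilde I^{1/3}G$. Both errors are within the stated remainders.

## Appendix B: Width of the tongues

Let $\rho=M/N$ with $M+N$ odd. By (16), we must show that $\Phi(\psi)$ is not constant. We do so by finding a branch point in its analytic continuation.

Regard $g=C'(\psi+\rho\varphi)C(\varphi)$ as a function of $\psi$ and $\varphi$, so that $\partial_\theta=\partial_\psi$ and $D=\partial_\varphi$. It changes sign when $\varphi$ increases by $\pi N$. Hence
$$
W:=D^{-1}g=\int_{\varphi_0}^{\varphi}g\,d\varphi-\frac12\int_{\varphi_0}^{\varphi_0+\pi N}g\,d\varphi .
$$
Integration by parts gives
$$
\Phi=\frac1{\pi N}\int_{\varphi_0}^{\varphi_0+\pi N}\big(g^2+4\rho\,g_\psi W\big)\,d\varphi. \tag{B1}
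$$
Shifting the path so that $|\mathrm{Im}\,\varphi|<\pi/2$ and $|\mathrm{Im}(\psi+\rho\varphi)|<\pi/2$ continues $\Phi$ to the strip $|\mathrm{Im}\,\psi|<\pi(1+\rho)/2$.

Put $\psi=i\pi(1+\rho)/2+\zeta$ and $\varphi=\xi-i\pi/2$, with $\zeta$ small and $\mathrm{Im}\,\zeta<0$. Then
$$
g=-P'(\rho\xi+\zeta)P(\xi),\qquad P(\xi)=C(\xi+i\pi/2).
$$
The function $P$ is odd, with simple poles at $\pi(\mathbb Z+i\mathbb Z)$. Denote its residue at the origin by $P_0$.

The path passes above the poles $\xi=\pi j$ and below the poles $\xi=(\pi j-\zeta)/\rho$. Take it to run from $-d$ to $\pi N-d$, with $d>0$ small and fixed. Since $M$ and $N$ are coprime, only the poles $\xi=0$ and $\xi=\xi_*=-\zeta/\rho$ pinch the path as $\zeta\to0$. Let $\gamma_0$ be the part from $-d$ to $d$. The rest of the path can be kept fixed.

Call a function of $\zeta$ *regular* if it extends meromorphically to a neighbourhood of $\zeta=0$. A single integral of a meromorphic function with the above poles is regular, since pushing the path across $\xi=0$ removes the pinch at the cost of a residue. Up to regular terms, (B1) is therefore $4\rho/(\pi N)$ times
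$$
\mathcal J=\int_{\gamma_0}g_\zeta(\xi)\Big(\int_{-d}^{\xi}g\Big)d\xi .
$$

Near $\xi=0$, separate the residues:
$$
g=\frac{A}{\xi}+\frac{B}{\xi-\xi_*}+\partial_\xi Y_1,\qquad
g_\zeta=\frac{A'}{\xi}+\frac{B'}{\xi-\xi_*}+\partial_\xi Y_2 .
$$
Here $Y_{1,2}$ are meromorphic in $(\xi,\zeta)$, with poles only on $\xi=0$, $\xi=\xi_*$ and $\zeta=0$. The residues are
$$
A(\zeta)=-P_0\,P'(\zeta),\qquad B(\zeta)=P_0\,\rho^{-2}P'(\zeta/\rho).
$$
The terms of $\mathcal J$ containing $Y_{1,2}$ reduce, by parts, to single integrals and endpoint values. They are regular.

Let $\ell_0$ and $\ell_*$ be the primitives of $1/\xi$ and $1/(\xi-\xi_*)$ along $\gamma_0$ that vanish at $-d$. Their values at $\xi=d$ are holomorphic at $\zeta=0$. The forms $\ell_0\,d\ell_0$, $\ell_*\,d\ell_*$ and $\ell_0\,d\ell_*+\ell_*\,d\ell_0$ are exact, so
$$
\mathcal J=(A'B-AB')\int_{\gamma_0}\frac{\ell_*(\xi)}{\xi}\,d\xi+\text{regular terms}.
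$$
Push $\gamma_0$ down across $\xi=0$. The shifted integral is holomorphic at $\zeta=0$. The residue contributes $-2\pi i\,\ell_*(0)$, which is $-2\pi i\log\zeta$ plus a holomorphic function. Thus
$$
\Phi=-\frac{8i\rho}{N}\,(A'B-AB')\log\zeta+\text{regular terms}.
$$

If $\Phi$ were constant, $A'B-AB'$ would vanish identically, and $P'(\zeta)$ would be proportional to $P'(\zeta/\rho)$. These two functions have different sets of poles, because $\rho\neq1$. Hence $\Phi$ is not constant, and $s_-<s_+$.
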